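\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\inv}{{\rm inv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\title{The asymptotics of tournament inversion with sets of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\inv_k(n)$ be the number of inversions of sets of size at most $k$ needed, in the worst case, to make an $n$-vertex tournament transitive. Yuster asked how $\inv_k(n)$ behaves and whether random tournaments are always extremal. We find its order of magnitude for all $2\le k\le n$, and its asymptotic value on both sides of a transition at $k=\Theta(\log n)$. If $k\to\infty$ and $k=o(\log n)$, then $\inv_k(n)=(c+o(1))n^2/k^2$ for an absolute constant $c\in(0.509,0.893)$, whereas a random tournament needs only $(\frac12+o(1))n^2/k^2$ inversions. If $k/\log n\to\infty$ and $k=o(n)$, then $\inv_k(n)=(\frac12+o(1))n^2/(k\log_2(n/k))$, and random tournaments are extremal. For fixed $k$ the ratio $\inv_k(n)/n^2$ converges, and random tournaments are extremal precisely when $k$ is below a threshold $k_0\le 48$. The main tool is a theorem which, for $k=o(\log n)$, reduces the inversion problem for every tournament to a fractional covering problem.
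\end{abstract}

\section{Introduction}

To {\em invert} a set $X$ of vertices of a tournament is to reverse every edge with both ends in $X$. For $k\ge2$, let $\inv_k(T)$ be the least number of inversions of sets of size at most $k$ that make the tournament $T$ transitive. Let $\inv_k(n)$ be the maximum of $\inv_k(T)$ over all tournaments on $n$ vertices. Throughout, logarithms are binary, and {\em whp} refers to probability $1-o(1)$ as $n\to\infty$.

The two ends of the range $2\le k\le n$ are well understood. The number $\inv_2(T)$ is the size of a smallest feedback edge set, and Erd\H{o}s and Moon \cite{EMoon} showed that $\inv_2(n)=(\frac14+o(1))n^2$. Unrestricted inversions go back to Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{BBBP}. Alon et al.\ \cite{APSSW} and Aubian et al.\ \cite{Aub} independently proved that $\inv_n(n)=(1+o(1))n$. At both ends, a uniformly random tournament is whp asymptotically extremal.

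Yuster \cite{Y} asked for the asymptotics of $\inv_k(n)$ between these ends, and whether random tournaments remain extremal. His results concern fixed $k$. He showed that a random tournament whp needs $(1+o(1))n^2/(2k(k-1))$ inversions, conjectured that this is the worst case for $k=3$, and proved that
\begin{equation}\label{e:yuster}
\inv_3(n)\le\left(\tfrac{257}{2592}+o(1)\right)n^2 .
\end{equation}
For large fixed $k$ he constructed tournaments that beat the random value by a factor $1+\Omega(1/\log^4k)$, and he asked for the least $k$ for which the random value can be beaten. His upper bound is slightly below $n^2/(2\lfloor k^2/2\rfloor)$, so the ratio of his two bounds tends to $2$ as $k$ grows. These are also the bounds quoted in the later papers on inversions of bounded size \cite{BHHRRS,HRS}. We know of no earlier work on the intermediate range in which $k$ grows with $n$.

Our main result gives the order of magnitude for every $k$, and the leading term in the two regimes into which the problem splits.

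\begin{theorem}\label{t:main}
Uniformly for $n\ge3$ and $2\le k\le n$,
$$
\inv_k(n)=\Theta\left(\frac{n^2}{k\cdot\min\{k,\ \log(2n/k)\}}\right).
$$
Moreover, there is an absolute constant $c\in(0.509,0.893)$ such that the following hold for $k=k(n)$.\\
(i) If $k\to\infty$ and $k=o(\log n)$, then $\inv_k(n)=(c+o(1))\,\dfrac{n^2}{k^2}$.\\
(ii) If $k/\log n\to\infty$ and $k=o(n)$, then $\inv_k(n)=(1+o(1))\,\dfrac{n^2}{2k\log(n/k)}$.
\end{theorem}

The constant $c$ is defined through a linear program in Section \ref{sec:small}. As $\frac12<c<1$, each of the two general bounds in \cite{Y} is off by a constant factor for large $k$. The next theorem shows that random tournaments fall short by a constant factor in the first regime, and become extremal again in the second.

\begin{theorem}\label{t:random}
Let $T$ be a uniformly random $n$-vertex tournament.\\
(i) If $2\le k=o(\log n)$, then whp $\inv_k(T)=(1+o(1))n^2/(2k(k-1))$.\\
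(ii) If $k/\log n\to\infty$ and $k=o(n)$, then whp $\inv_k(T)=(1+o(1))\inv_k(n)$.
\end{theorem}

The same constant governs fixed $k$, up to a factor $k/(k-1)$.

\begin{theorem}\label{t:fixed}
For each $k\ge2$ the limit $c_k=\lim_{n\to\infty}\inv_k(n)/n^2$ exists. The sequence $k(k-1)c_k$ is nondecreasing, and
$$
\frac{c}{k^2}\le c_k\le\frac{c}{k(k-1)}\;.
$$
There is an integer $k_0$ with $3\le k_0\le48$ such that $c_k=\frac1{2k(k-1)}$ for $k<k_0$ and $c_k>\frac1{2k(k-1)}$ for $k\ge k_0$.
\end{theorem}

Behind the results for small $k$ is a statement about individual tournaments. For a linear order $\pi$ of $V(T)$, let $T_R(\pi)$ be the undirected graph formed by the edges of $T$ that point from right to left. For a graph $G$, let $\tau_k(G)$ be the least total weight of a nonnegative weighting of the vertex sets of size at most $k$ in which the sets containing any given edge weigh at least $1$ together. This {\em fractional covering number} ignores integrality, and it ignores the damage that an inversion does to correctly oriented edges. Asymptotically, neither matters.

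\begin{theorem}\label{t:frac}
If $2\le k=o(\log n)$, then every $n$-vertex tournament $T$ satisfies
$$
\inv_k(T)=\min_\pi\tau_k(T_R(\pi))+o(n^2/k^2)\;.
$$
\end{theorem}

The conclusion fails for $k=\lfloor3\log n\rfloor$. Indeed, uniform weights give $\tau_k\le\binom n2/\binom k2$, while Lemma \ref{l:count} below gives $\inv_k(n)\ge(\frac32-o(1))n^2/k^2$. Theorem \ref{t:frac} is a relative of the theorem of Haxell and R\"odl \cite{HR} on fractional packings (see also \cite{Y05}), and like that theorem it starts from the regularity lemma. Their result concerns a fixed graph, while we must pack graphs of nearly logarithmic order. We replace the nibble by a random greedy process whose steps are supplied by the minimax theorem and by Nikiforov's theorem on blow-ups \cite{Nik}. The upper bound in the second regime is elementary. It adapts the strip method that Lupanov \cite{Lup} devised for rectifier circuits.

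Several questions are not settled here. We do not evaluate $c$ or $k_0$; the first assertion of Yuster's conjecture amounts to $k_0\ge4$. Also, $\inv_k(n)=(1+o(1))n$ for $k\ge n/2$ (see Section \ref{sec:large}), but in two windows we obtain only the order of magnitude.

\begin{problem}
Find the leading term of $\inv_k(n)$ when $k=\Theta(\log n)$, and when $k=\alpha n$ for fixed $\alpha<\frac12$.
\end{problem}

Section \ref{sec:prelim} collects notation and tools. Section \ref{sec:large} treats large $k$ and the order of magnitude. Section \ref{sec:frac} proves Theorem \ref{t:frac} and completes the proof of Theorem \ref{t:random}. Section \ref{sec:small} proves Theorem \ref{t:fixed} and Theorem \ref{t:main}(i).

\section{Preliminaries}\label{sec:prelim}

\subsection{Parity covers}

A {\em parity cover} of a graph $G$ is a list of vertex sets such that a pair of vertices lies in an odd number of them if and only if it is an edge. These lists are the subgraph complementation systems of \cite{BPR}. Let $p_k(G)$ be the least length of a parity cover by sets of size at most $k$. A list of inversions turns $T$ into the transitive tournament with order $\pi$ exactly when it is a parity cover of $T_R(\pi)$. Hence
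\begin{equation}\label{e:parity}
\inv_k(T)=\min_\pi p_k(T_R(\pi))\;.
\end{equation}
Clearly $\tau_k(G)\le p_k(G)$, and $p_k$ is subadditive over edge-disjoint unions.

The first lemma disposes of sparse remainders. It combines the four-set trick of \cite{Y} with the greedy removal of complete bipartite graphs used in \cite{CES}.

\begin{lemma}\label{l:sparse}
There is an absolute constant $C_0$ such that for all $k\ge2$, every graph $G$ on $n\ge2$ vertices satisfies
$$
p_k(G)\le\frac{e(G)}{\lfloor k/2\rfloor^2}+\frac{C_0n^2}{\log^2n}\;.
$$
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Split the sides of $K_{2a,2a}$ into halves $A_1,A_2$ and $B_1,B_2$. The four sets $A_i\cup B_j$ form a parity cover, so for $a\le k/2$ this graph costs $1/a^2$ sets per edge.

Suppose that the current graph has $e>2n^{7/4}$ edges, and define $j\ge1$ by $2^{-j}n^2\le e<2^{1-j}n^2$. Then $j<\frac14\log n$. Put $a_j=\lfloor\log n/(4j)\rfloor\ge\log n/(8j)$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a graph with no $K_{2a_j,2a_j}$ has at most
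$$
n^{2-1/(2a_j)}+2a_jn\le2^{-2j}n^2+n\log n<2^{-j}n^2
$$
edges. So we can remove a copy of $K_{2a,2a}$ with $a=\min\{\lfloor k/2\rfloor,a_j\}$, at a cost per edge of at most $\lfloor k/2\rfloor^{-2}+64j^2/\log^2n$. Repeat this, and cover the last $2n^{7/4}$ or fewer edges one at a time. Fewer than $2^{1-j}n^2$ edges are removed with a given $j$, and $\sum_jj^22^{-j}$ converges.
\end{proof}

\subsection{Regularity and blow-ups}

For disjoint vertex sets $A,B$, let $e(A,B)$ count the edges between them in a graph, or the edges directed from $A$ to $B$ in a tournament. We use Szemer\'edi's regularity lemma \cite{Sz} and its directed version, due to Alon and Shapira \cite{AS}, in the following form.

\begin{lemma}[\cite{Sz,AS}]\label{l:reg}
For every $\xi>0$ there is $m_1$ such that every graph or tournament on $n\ge m_1$ vertices has disjoint vertex sets $V_1,\dots,V_m$ of equal size, with $1/\xi\le m\le m_1$, that cover all but at most $\xi n$ vertices and have the following property. All but at most $\xi m^2$ pairs $\{i,j\}$ are {\em regular}, meaning that $\big|e(A,B)-t_{ij}|A||B|\big|\le\xi|V_i|^2$ for all $A\subseteq V_i$ and $B\subseteq V_j$, where $t_{ij}=e(V_i,V_j)/|V_i|^2$. \qed
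\end{lemma}

\begin{lemma}[\cite{Nik}]\label{l:nik}
For all $r\ge2$ and $\kappa>0$ there is $\beta>0$ such that for large $n$, every $n$-vertex graph with at least $\kappa n^r$ copies of $K_r$ contains a complete $r$-partite graph with all parts of size at least $\beta\log n$. \qed
\end{lemma}

If the host graph in Lemma \ref{l:nik} is itself $r$-partite, then the $r$ parts obtained lie in its $r$ classes, one in each. This is because every transversal of the parts is a clique, and so meets each class once.

\subsection{A linear program}

A {\em density matrix} of order $M$ is a symmetric $M\times M$ matrix $d$ with entries in $[0,1]$; its diagonal plays no role. A {\em $k$-profile} is a vector $a$ of $M$ nonnegative integers with sum $k$, which we also view as a multiset of $k$ indices. Define
$$
\lambda_k(d)=\min\Big\{\sum_ay_a\ :\ y\ge0,\quad\sum_ay_a\,a_ia_j\ge\frac{d_{ij}}{M^2}\ \text{ for all }i<j\Big\},
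$$
where $a$ ranges over the $k$-profiles. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{l:lp}
Let $k,r\ge2$, and let $d,d'$ be density matrices of order $M$.\\
(i) $k(k-1)\lambda_k(d)$ is nondecreasing in $k$.\\
(ii) $r(r-1)\lambda_r(d)\le k^2\lambda_k(d)$.\\
(iii) $\lambda_k(d)\le\lambda_k(d')+M^{-2}\sum_{i<j}(d_{ij}-d'_{ij})_+$. In particular, $\lambda_k(d)\le\frac12$.\\
(iv) If all entries of $d$ equal $\frac12$, then $\lambda_k(d)\le1/(2k(k-1))$.\\
(v) If $P_1,\dots,P_M$ are disjoint $N$-sets of vertices of a graph $G$ and $e(P_i,P_j)\ge d_{ij}N^2$ for all $i<j$, then $\tau_k(G)\ge\lambda_k(d)(MN)^2$.
\end{lemma}
\begin{proof}
For (i), let $k\ge3$ and delete a uniformly random element from a $k$-profile $a$. The resulting profile $a'$ has $\E[a'_ia'_j]=\frac{k-2}{k}a_ia_j$ for $i\ne j$. Take an optimal solution, distribute the weight of each $a$ according to the law of $a'$, and rescale. This gives $\lambda_{k-1}(d)\le\frac k{k-2}\lambda_k(d)$.

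For (ii), argue in the same way, forming $a'$ by $r$ independent draws from $a$ with replacement. Now $\E[a'_ia'_j]=r(r-1)a_ia_j/k^2$. For (iii), make up the deficit of each pair $i<j$ with a profile containing both $i$ and $j$. For (iv), the profile formed by $k$ independent uniform indices has $\E[a_ia_j]=k(k-1)/M^2$.

For (v), take an optimal fractional cover of $G$. Replace each set $X$ by a $k$-profile $a$ with $a_i\ge|X\cap P_i|$ for all $i$. Since $X$ contains at most $a_ia_j$ edges between $P_i$ and $P_j$, dividing the weights by $(MN)^2$ gives a feasible solution.
\end{proof}

\section{Large sets}\label{sec:large}

The upper bound clears a graph one strip of vertices at a time. An inversion also disturbs pairs that we did not aim at, but all such pairs are still waiting to be processed.

\begin{lemma}\label{l:strip}
For integers $1\le h<k\le n$, every $n$-vertex graph $G$ satisfies
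$$
p_k(G)\le\frac{n^2}{2h(k-h)}+\frac{4n2^h}{h}\;.
$$
\end{lemma}
\begin{proof}
To {\em toggle} a set is to complement the graph inside it. We must make $G$ edgeless by toggling sets of size at most $k$. Partition the vertices into $\lceil n/h\rceil$ strips, all of size $h$ except possibly the last. We make the strips isolated in turn.

Let $S$ be the current strip and $U$ the union of the later strips. For each nonempty $A\subseteq S$, let $U_A$ be the set of vertices of $U$ whose current neighborhood in $S$ is $A$. Split $U_A$ into $\lceil|U_A|/(k-h)\rceil$ sets $B$ of size at most $k-h$, and toggle each $A\cup B$. This deletes all edges between $S$ and $U$. Every other pair it changes lies inside $S$ or inside $U$. Next, for each $v\in S$ in turn, toggle $v$ together with its current neighborhood, which lies in $S$. This isolates $v$ and does not touch the vertices isolated earlier.

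The strip has cost at most $|U|/(k-h)+2^h+h$. The sizes of the sets $U$ add up to $\sum_{i\ge1}(n-ih)_+\le n^2/(2h)$, and $\lceil n/h\rceil(2^h+h)\le4n2^h/h$.
\end{proof}

The lower bound is the counting argument of \cite{BBBP}, restricted to small sets.

\begin{lemma}\label{l:count}
For $2\le k\le n$, a uniformly random $n$-vertex tournament $T$ satisfies
$$
\inv_k(T)\ge\frac{\binom n2-n\log n}{k\log(en/k)}
$$
with probability at least $1-n!/n^n$.
\end{lemma}
\begin{proof}
There are at most $(en/k)^k$ sets of size at most $k$, including the empty set. So at most $n!(en/k)^{k\ell}$ labeled tournaments have $\inv_k\le\ell$. If $\ell$ does not exceed the stated bound, this number is at most $2^{\binom n2}n!/n^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, order of magnitude]
Since $\inv_k(n)\ge1$ for $n\ge3$, we may assume that $n$ is large. An inversion reverses at most $\binom k2$ edges, so $\inv_k(n)\ge\inv_2(n)/\binom k2=\Omega(n^2/k^2)$. Lemma \ref{l:count} gives $\inv_k(n)=\Omega(n^2/(k\log(2n/k)))$. Together these prove the lower bound.

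If $k\le n/2$, apply Lemma \ref{l:strip} with $h=\min\{\lfloor k/2\rfloor,\lfloor\log(n/k)\rfloor\}$. By \eqref{e:parity} we get $\inv_k(n)\le5n^2/(hk)$, and $h\ge\frac13\min\{k,\log(2n/k)\}$.

If $k\ge n/2$, invert a vertex together with the smaller of its in-neighborhood and out-neighborhood. This set has at most $\lceil n/2\rceil\le k$ vertices, and the vertex becomes a source or a sink. Repeating on the remaining vertices gives $\inv_k(n)\le n$, as required. In this range, therefore, $\inv_k(n)=(1+o(1))n$ by \cite{APSSW,Aub}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main}(ii) and \ref{t:random}(ii)]
Take $h=\lfloor\log(n/k)-\log\log(n/k)\rfloor$. Then $h=(1+o(1))\log(n/k)$, $h=o(k)$ and $2^h=o(n/k)$. By Lemma \ref{l:strip}, $\inv_k(n)\le(1+o(1))n^2/(2k\log(n/k))$. By Lemma \ref{l:count}, a random tournament attains this bound whp.
\end{proof}

\section{From fractional covers to inversions}\label{sec:frac}

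Let $P_1,\dots,P_M$ be disjoint $N$-sets of vertices. A graph $R$ is {\em $\Delta$-close} to a density matrix $d$ if each of its edges joins two different sets $P_i$, and
$$
\big|e_R(A,B)-d_{ij}|A||B|\big|\le\Delta N^2\qquad\text{for all }i<j,\ A\subseteq P_i,\ B\subseteq P_j\,.
$$
The main work of this section is the following lemma. It is important that $\eps$ does not depend on $M$.

\begin{lemma}\label{l:round}
For all $r\ge2$ and $0<\eta<1$ there is $\eps>0$ such that for every $M$ there are $\gamma>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices, and let $P_1,\dots,P_M$ be disjoint $N$-sets of vertices with $MN\ge n/2$. Suppose that deleting at most $\eta n^2$ edges from $G$ leaves a graph $G_0$ that is $\eps$-close to a density matrix $d$. Then for every integer $1\le s\le\gamma\log n$,
$$
p_{rs}(G)\le\frac{\lambda_r(d)(MN)^2+3\eta n^2}{s^2}\;.
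$$
\end{lemma}

The plan is to remove from $G_0$ edge-disjoint {\em gadgets}, each having a short parity cover, in the proportions dictated by the linear program. We choose them at random, in a way that keeps the remaining graph close to a density matrix. Until Lemma \ref{l:round} is proved, fix $r$ and $\eta$ and put
$$
f=\binom r2,\qquad C=4f\eta^{-f}+2,\qquad J=\lceil4C\rceil,\qquad\eps=\frac{\eta^f}{2f4^J}\;.
$$

A {\em pattern} is a pair $(\phi,F)$, where $\phi:[r]\to[M]$ and $F$ is a graph on $[r]$ with at least one edge, such that $\phi(u)\ne\phi(v)$ for all $uv\in E(F)$. Let $I$ be the set of all singletons and pairs in $[r]$, let $Z$ be the family of all subsets of $I$, and let $z=|Z|$. Given a pattern and $u\in[r]$, let $I_u\subseteq I$ consist of $\{u\}$ and the non-edges of $F$ that contain $u$.

Choose pairwise disjoint $s$-sets $W_{u,\zeta}\subseteq P_{\phi(u)}$ for $u\in[r]$ and $\zeta\in Z$, and put
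$$
W_u=\bigcup_{\zeta\in Z}W_{u,\zeta}\,,\qquad X_\zeta=\bigcup_{u\in[r]}W_{u,\,\zeta\setminus I_u}\,.
$$
The graph $H$ of pairs lying in an odd number of the sets $X_\zeta$ is called a {\em $(\phi,F)$-gadget}. By definition, $p_{rs}(H)\le z$. Let $H_{uv}$ be the subgraph of $H$ between $W_u$ and $W_v$.

\begin{lemma}\label{l:gadget}
For every $uv\in E(F)$ the graph $H_{uv}$ has exactly $zs^2$ edges, and $H$ has no other edges.
\end{lemma}
\begin{proof}
A pair inside $W_u$ lies in either $0$ or $2^{|I_u|}$ of the sets $X_\zeta$, and both numbers are even. Now take a pair with one vertex in $W_{u,\alpha}$ and the other in $W_{v,\alpha'}$, where $u\ne v$. It lies in $X_\zeta$ if and only if $\zeta\setminus I_u=\alpha$ and $\zeta\setminus I_v=\alpha'$. These equations have either $0$ or $2^{|I_u\cap I_v|}$ solutions $\zeta$. If $uv\notin E(F)$, then $|I_u\cap I_v|=1$ and the count is even. If $uv\in E(F)$, then $I_u\cap I_v=\emptyset$, so each of the $z$ sets contributes $s^2$ edges of its own.
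\end{proof}

The next lemma provides one step of the process. It yields a random gadget whose edges are evenly spread.

\begin{lemma}\label{l:spread}
There is $\gamma_0=\gamma_0(r,\eta)>0$ such that the following holds for large $N$ and $1\le s\le\gamma_0\log N$. Let $\eps\le\Delta\le\eta^f/(2f)$, and let $R$ be $\Delta$-close to a density matrix $\rho$. Let $(\phi,F)$ be a pattern with $\rho_{\phi(u)\phi(v)}\ge\eta$ for all $uv\in E(F)$. Then there is a probability distribution on the $(\phi,F)$-gadgets $H\subseteq R$ such that
$$
\left|\frac{\E[e_{H_{uv}}(A,B)]}{zs^2}-\frac{|A||B|}{N^2}\right|\le C\Delta
$$
for all $uv\in E(F)$, $A\subseteq P_{\phi(u)}$ and $B\subseteq P_{\phi(v)}$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the set of tuples $x\in\prod_uP_{\phi(u)}$ such that $x_ux_v\in E(R)$ for all $uv\in E(F)$. Put $\theta=\prod_{uv\in E(F)}\rho_{\phi(u)\phi(v)}\ge\eta^f$. For all $A_u\subseteq P_{\phi(u)}$ we have the usual counting estimate
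\begin{equation}\label{e:counting}
\Big|\,|\mathcal K\cap\textstyle\prod_uA_u|-\theta\prod_u|A_u|\,\Big|\le f\Delta N^r .
\end{equation}
To see this, replace the indicators of the events $x_ux_v\in E(R)$ by the corresponding densities, one at a time. Once the other coordinates are fixed, the remaining factors restrict $x_u$ and $x_v$ separately, so each replacement changes the count by at most $\Delta N^r$. In particular, $|\mathcal K|\ge\eta^fN^r/2$.

A {\em test} consists of an edge $uv\in E(F)$, sets $A\subseteq P_{\phi(u)}$ and $B\subseteq P_{\phi(v)}$, and a sign. Its value on a pair $(x_u,x_v)$ is
$$
\pm\left({\bf 1}_A(x_u){\bf 1}_B(x_v)-|A||B|/N^2\right),
$$
and its value on a gadget $H$ is the average of this over the edges of $H_{uv}$. By \eqref{e:counting}, the average of any test over $x\in\mathcal K$ is at most $\mu:=4f\Delta\eta^{-f}\le2$. By the minimax theorem, it suffices to show that for every probability distribution on tests, some gadget in $R$ has expected value at most $C\Delta$.

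Fix such a distribution. Let $w_{uv}(x_u,x_v)$ be the contribution to the expected value made by the tests that use the edge $uv$, and put $w(x)=\sum_{uv\in E(F)}w_{uv}(x_u,x_v)$. All these functions take values in $[-1,1]$, and $w$ has average at most $\mu$ on $\mathcal K$. By Markov's inequality applied to $w+1$, a fraction at least $\eps/(1+\mu+\eps)\ge\eps/4$ of the tuples in $\mathcal K$ have $w(x)\le\mu+\eps$.

Round each $w_{uv}$ down to a multiple of $\eps/f$. By the pigeonhole principle there are $\kappa=\kappa(r,\eta)>0$ and numbers $b_{uv}$ with $\sum b_{uv}\le\mu+\eps$ such that at least $\kappa N^r$ tuples of $\mathcal K$ satisfy
\begin{equation}\label{e:color}
b_{uv}\le w_{uv}(x_u,x_v)<b_{uv}+\eps/f
\end{equation}
for all $uv\in E(F)$.

Form an $r$-partite graph whose classes are disjoint copies of $P_{\phi(1)},\dots,P_{\phi(r)}$. If $uv\notin E(F)$, join classes $u$ and $v$ completely. If $uv\in E(F)$, join them by the edges of $R$ that satisfy \eqref{e:color}. This graph has $rN$ vertices and at least $\kappa N^r$ copies of $K_r$. For small enough $\gamma_0$, Lemma \ref{l:nik} gives a complete $r$-partite subgraph with a part of size $rzs$ in each class. Inside these parts we can choose sets $W_u$ of size $zs$ that are pairwise disjoint as subsets of $V(R)$.

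A gadget built on these sets lies in $R$, and all its edges satisfy \eqref{e:color}. Its expected value is therefore at most $\sum b_{uv}+\eps\le\mu+2\eps\le C\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:round}]
Choose $\gamma\le\gamma_0/2$ with $C_0\gamma^2\le\eta$. For large $n$ we then have $s\le\gamma_0\log N$.

For a pattern $\psi=(\phi,F)$, let $n_{ij}(\psi)$ be the number of edges of $F$ that $\phi$ maps to $\{i,j\}$. We claim that there are weights $y_\psi\ge0$ with
\begin{equation}\label{e:weights}
\sum_\psi y_\psi\le\lambda_r(d)\qquad\text{and}\qquad\sum_\psi y_\psi n_{ij}(\psi)=\frac{(d_{ij}-\eta)_+}{M^2}\quad\text{for all }i<j\,.
\end{equation}
Start from an optimal solution for $\lambda_r(d)$. Represent each profile $a$ by a map $\phi$ with $|\phi^{-1}(i)|=a_i$, and let $F$ consist of all pairs $uv$ with $\phi(u)\ne\phi(v)$. Then the second sum in \eqref{e:weights} is at least its target. Keep each edge of $F$ over $\{i,j\}$ independently, with probability equal to the ratio of the target to this sum. Distribute the weights accordingly and discard the edgeless outcomes. This proves the claim. Note that patterns of positive weight use only pairs with $d_{ij}>\eta$.

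We remove gadgets from $G_0$ in $J$ phases. Each phase consists of $\lfloor y_\psi(MN)^2/(Jzs^2)\rfloor$ steps of type $\psi$, for every pattern $\psi$, in a fixed order. A step of type $\psi$ removes the edges of a $\psi$-gadget. By Lemma \ref{l:gadget} and \eqref{e:weights}, one phase removes at most $(d_{ij}-\eta)_+N^2/J$ edges between $P_i$ and $P_j$.

At any time, let $R$ be the remaining graph, and let $\rho_{ij}$ be $d_{ij}$ minus $N^{-2}$ times the number of edges removed so far between $P_i$ and $P_j$. Thus $\rho_{ij}\ge\eta$ for every pair that is ever used. Put $\Delta_\ell=4^\ell\eps$. In phase $\ell$, as long as $R$ is $\Delta_\ell$-close to $\rho$, draw the next gadget from the distribution in Lemma \ref{l:spread} with $\Delta=\Delta_\ell$. If this closeness fails after some step, the process {\em fails} and stops. We show that with positive probability it never fails.

For $i<j$, $A\subseteq P_i$ and $B\subseteq P_j$, put
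$$
D(A,B)=e_R(A,B)-\rho_{ij}|A||B|\;.
$$
At the start of phase $\ell$ we have $|D(A,B)|\le\Delta_{\ell-1}N^2=\Delta_\ell N^2/4$. A step of type $\psi$ changes $D(A,B)$ by at most $fzs^2$. By Lemma \ref{l:spread}, the conditional expectation of this change has absolute value at most $C\Delta_\ell\,n_{ij}(\psi)zs^2$. Over the whole phase these bounds add up to at most $C\Delta_\ell N^2/J\le\Delta_\ell N^2/4$.

Subtracting the conditional expectations from the changes leaves a martingale, which we freeze if the process stops. It has at most $(MN)^2/s^2$ increments, each of absolute value at most $2fzs^2$. By Azuma's inequality, the probability that its absolute value ever exceeds $\eps N^2$ is $\exp(-\Omega(N^2/s^2))$, where the implied constant depends only on $r,\eta,M$. There are at most $JM^24^N$ choices of $\ell,A,B$, and $s=O(\log N)$. So with positive probability none of these martingales ever exceeds $\eps N^2\le\Delta_\ell N^2/4$ in absolute value. In that case $|D(A,B)|\le\frac34\Delta_\ell N^2$ after every step of phase $\ell$, and the process does not fail.

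Fix such an outcome. The removed gadgets are edge-disjoint, and each has a parity cover by $z$ sets of size $rs$. By \eqref{e:weights}, they use at most $\lambda_r(d)(MN)^2/s^2$ sets in total.

Between $P_i$ and $P_j$ there were at most $(d_{ij}+\eps)N^2$ edges, and $(d_{ij}-\eta)_+N^2-O(s^2)$ of them were removed. So at most $2\eta N^2$ remain. Hence at most $2\eta n^2$ edges of $G$ lie outside the gadgets. Since $\lfloor rs/2\rfloor\ge s$, Lemma \ref{l:sparse} covers these with at most $2\eta n^2/s^2+C_0n^2/\log^2n\le3\eta n^2/s^2$ further sets.
\end{proof}

In the next two proofs we may pass to a subsequence, and so assume that $k$ is either constant or tends to infinity. In the first case we take $r=k$ and $s=1$. In the second we fix a large $r$ and take $s=\lfloor k/r\rfloor=(1+o(1))k/r$. In both cases $p_k\le p_{rs}$ and $s=o(\log n)$.

\begin{proof}[Proof of Theorem \ref{t:frac}]
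By \eqref{e:parity} and $\tau_k\le p_k$, it suffices to show that every $n$-vertex graph $G$ has $p_k(G)\le\tau_k(G)+o(n^2/k^2)$.

Fix $\eta$, take $\eps$ from Lemma \ref{l:round}, and apply Lemma \ref{l:reg} with $\xi=\min\{\eps,\eta/3\}$. Let $P_1,\dots,P_M$ be the resulting sets, of size $N$. Let $d_{ij}$ be the density of $\{i,j\}$ if this pair is regular, and $0$ otherwise. The edges in regular pairs form a graph that is $\eps$-close to $d$, and there are at most $3\xi n^2\le\eta n^2$ other edges. As $M$ is bounded, Lemma \ref{l:round} applies for large $n$.

If $k$ is constant, then Lemma \ref{l:lp}(v) gives $p_k(G)\le\tau_k(G)+3\eta n^2$, and we let $\eta\to0$. If $k\to\infty$, then Lemma \ref{l:lp}(ii) and (v) give
$$
p_k(G)\le(1+o(1))\left(\frac r{r-1}\,\tau_k(G)+\frac{3\eta r^2n^2}{k^2}\right).
$$
Since $\tau_k(G)=O(n^2/k^2)$, it remains to let $\eta\to0$ and then $r\to\infty$.
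\end{proof}

\begin{proof}[Proof of Theorem \ref{t:random}(i)]
Whp $\inv_2(T)=(\frac14+o(1))n^2$ by \cite{EMoon}, and $\inv_k(T)\ge\inv_2(T)/\binom k2$. This is the lower bound.

For the upper bound fix any order $\pi$, so that $T_R(\pi)$ is distributed as $G(n,\frac12)$. Fix $\eta$, and take $M=\lceil1/\eta\rceil$ disjoint sets of size $\lfloor n/M\rfloor$. For large $n$, at most $\eta n^2$ pairs fail to join two different sets. By Hoeffding's inequality and a union bound, the edges joining different sets whp form a graph that is $\eps$-close to the matrix with all entries $\frac12$. Lemmas \ref{l:round} and \ref{l:lp}(iv) now give
$$
\inv_k(T)\le\left(\frac1{2r(r-1)}+3\eta\right)\frac{n^2}{s^2}\;.
$$
Let $\eta\to0$, and then let $r\to\infty$ if $k$ is not constant.
\end{proof}

\section{Small sets}\label{sec:small}

We first define the constants. A {\em template} of order $m$ is an $m\times m$ matrix $t$ with nonnegative entries, $t_{ii}=0$ and $t_{ij}+t_{ji}\le1$. It describes a tournament with $m$ equal classes, in which edges go from class $i$ to class $j$ with density at least $t_{ij}$.

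An {\em $L$-arrangement} is a map $\sigma:[mL]\to[m]$ that takes each value exactly $L$ times. It describes an order in which every class is cut into $L$ equal pieces and the $p$th piece comes from class $\sigma(p)$. The backward densities form the density matrix $t^\sigma$ of order $mL$ given by $t^\sigma_{pq}=t_{\sigma(q)\sigma(p)}$ for $p<q$. Define
\begin{equation}\label{e:ck}
c_r(L)=\sup_t\,\min_\sigma\lambda_r(t^\sigma)\,,\qquad c_r=\inf_{L\ge1}c_r(L)\,,
\end{equation}
where $t$ ranges over templates of all orders and $\sigma$ over $L$-arrangements. The next two propositions show that this $c_r$ is the limit in Theorem \ref{t:fixed}.

Parts (i) and (ii) of Lemma \ref{l:lp} carry over to \eqref{e:ck}. Thus $r(r-1)c_r$ is nondecreasing, and it is at most $k^2c_k$ for every $k\ge2$. We may therefore define
$$
c=\lim_{r\to\infty}r(r-1)c_r\,,
$$
and we obtain
\begin{equation}\label{e:sandwich}
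k(k-1)c_k\le c\le k^2c_k\qquad\text{for all }k\ge2\,.
\end{equation}

\begin{proposition}\label{p:upper}
For fixed $r\ge2$ and integers $1\le s=o(\log n)$, we have $\inv_{rs}(n)\le(c_r+o(1))n^2/s^2$.
\end{proposition}
\begin{proof}
Fix $L$ and $\eta$, and take $\eps$ from Lemma \ref{l:round}. Apply Lemma \ref{l:reg} to an $n$-vertex tournament $T$ with $\xi=\min\{\eps/(4L^2),\eta/4\}$. Let $t_{ij}$ be the density from $V_i$ to $V_j$ if $\{i,j\}$ is regular, and $0$ otherwise. Then $t$ is a template, so some $L$-arrangement $\sigma$ has $\lambda_r(t^\sigma)\le c_r(L)$.

Put $M=mL$ and $N=\lfloor|V_1|/L\rfloor$, and choose disjoint $N$-sets $P_p\subseteq V_{\sigma(p)}$ for $p\in[M]$. Let $\pi$ list $P_1,\dots,P_M$ in this order, followed by the remaining vertices. Let $G_0$ consist of the edges of $T_R(\pi)$ that join pieces $P_p,P_q$ for which $\sigma(p)\ne\sigma(q)$ and $\{\sigma(p),\sigma(q)\}$ is regular.

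Since $\xi|V_1|^2\le4\xi L^2N^2\le\eps N^2$, the graph $G_0$ is $\eps$-close to $t^\sigma$. For large $n$, the graph $T_R(\pi)$ has at most $4\xi n^2\le\eta n^2$ other edges. As $M\le m_1L$ is bounded, Lemma \ref{l:round} gives $\inv_{rs}(T)\le(c_r(L)+3\eta)n^2/s^2$ for large $n$. Both $L$ and $\eta$ were arbitrary.
\end{proof}

\begin{proposition}\label{p:lower}
Fix $r\ge2$. Then $\inv_r(n)\ge(c_r-o(1))n^2$. Moreover, uniformly in $k\ge2$,
$$
\inv_k(n)\ge\big(r(r-1)c_r-o(1)\big)n^2/k^2 .
$$
\end{proposition}
\begin{proof}
Fix $\eta>0$ and an integer $L\ge1/\eta$. Since $c_r(L)\ge c_r$, there is a template $t$, of order $m$ say, with $\lambda_r(t^\sigma)\ge c_r-\eta$ for every $L$-arrangement $\sigma$.

Put $M=mL$ and $N=\lfloor n/M\rfloor$, and take disjoint sets $V_1,\dots,V_m$ of size $LN$ among $n$ vertices. For $i<j$, orient each pair between $V_i$ and $V_j$ independently, towards $V_j$ with probability $t_{ij}$ and towards $V_i$ with probability $1-t_{ij}\ge t_{ji}$. Orient all other pairs arbitrarily. By Hoeffding's inequality, with probability at least $1-4^n\exp(-2\eta^2N^2)>0$ the resulting tournament $T$ satisfies
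\begin{equation}\label{e:dense}
e(A,B)\ge(t_{ij}-\eta)N^2\quad\text{for all }i\ne j\text{ and all $N$-sets }A\subseteq V_i,\ B\subseteq V_j\,.
\end{equation}
Fix such a $T$.

Let $\pi$ be any order of $V(T)$. Cut each $V_i$ into $L$ pieces of size $N$ that are consecutive in the order induced on $V_i$. List all pieces as $P_1,\dots,P_M$ according to the positions of their first vertices. Let $\sigma(p)$ be the index of the class containing $P_p$, and let $d_{pq}$ be the density of $T_R(\pi)$ between $P_p$ and $P_q$.

Call a pair $p<q$ {\em overlapping} if $P_p$ does not lie entirely to the left of $P_q$. In that case the first vertex of $P_q$ lies between the first and last vertices of $P_p$. For a given $q$ this happens for at most one piece of each class, so there are at most $mM$ overlapping pairs. Every other pair has $d_{pq}\ge t^\sigma_{pq}-\eta$, by \eqref{e:dense} or because $t_{ii}=0$. Hence Lemma \ref{l:lp}(iii) gives
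$$
\lambda_r(d)\ge\lambda_r(t^\sigma)-\eta-m/M\ge c_r-3\eta\;.
$$
By Lemma \ref{l:lp}(v) and (ii),
$$
p_r(T_R(\pi))\ge(c_r-3\eta)(MN)^2\quad\text{and}\quad p_k(T_R(\pi))\ge\frac{r(r-1)}{k^2}(c_r-3\eta)(MN)^2
$$
for every $k\ge2$. As $\pi$ and $\eta$ were arbitrary and $MN=(1-o(1))n$, the proposition follows from \eqref{e:parity}.
\end{proof}

It remains to bound $c$ from below and $k_0$ from above. As in \cite{Y}, we blow up a random tournament. There the number of classes grows with $k$. Here a single tournament serves for all $k$, and Tur\'an's theorem limits what one inversion can achieve. The two estimates in the next lemma are the classical ones of \cite{EMoser} and \cite{EMoon}.

\begin{lemma}\label{l:q}
There is a tournament $Q$ on $q=2^{21}$ vertices that has no transitive subtournament on $43$ vertices and satisfies $\inv_2(Q)\ge0.99473\,q^2/4$.
\end{lemma}
\begin{proof}
Choose $Q$ uniformly at random. Since $\binom{43}2=43\cdot21$, the expected number of transitive subtournaments on $43$ vertices is $q(q-1)\cdots(q-42)/q^{43}\le1-1/q$.

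By Hoeffding's inequality, a given order has at most $\frac12\binom q2-\frac12q^{3/2}\sqrt{\ln q}$ backward edges with probability at most $q^{-q}$. So the probability that some order does is at most $q!/q^q<1/q$.

Hence some $Q$ avoids both events. For this $Q$,
$$
4\,\inv_2(Q)/q^2\ge1-1/q-2\sqrt{(\ln q)/q}>0.99473\;.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:fixed} and \ref{t:main}(i)]
Proposition \ref{p:upper} with $s=1$ and Proposition \ref{p:lower} show that $\inv_k(n)/n^2\to c_k$ for each fixed $k$. The monotonicity of $k(k-1)c_k$ and the bounds \eqref{e:sandwich} were established above.

Now let $k\to\infty$ with $k=o(\log n)$, and fix $r$. Apply Proposition \ref{p:lower}, and Proposition \ref{p:upper} with $s=\lfloor k/r\rfloor$. We obtain
$$
r(r-1)c_r-o(1)\le\frac{k^2\,\inv_k(n)}{n^2}\le r^2c_r+o(1)\;.
$$
Both $r(r-1)c_r$ and $r^2c_r$ tend to $c$ as $r\to\infty$. This proves the formula in Theorem \ref{t:main}(i). By \eqref{e:yuster} and \eqref{e:sandwich}, $c\le9c_3\le\frac{257}{288}<0.893$.

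For the remaining numerical bounds, let $q$ divide $n$ and replace each vertex of $Q$ by a class of $n/q$ vertices. Orient the edges between classes as in $Q$, and those inside classes arbitrarily. Call the resulting tournament $T$. Given an order $\pi$, let $G$ be the graph of backward edges that join different classes.

Every transversal of the classes spans at least $\inv_2(Q)$ edges of $G$. Averaging over transversals, as in \cite{Y}, gives $e(G)\ge0.99473\,n^2/4$. A clique of $G$ meets each class at most once and induces a transitive tournament, so $G$ contains no $K_{43}$. Therefore a set of at most $k$ vertices contains at most ${\rm ex}(k,K_{43})$ edges of $G$. Every edge of $G$ lies in some set of any parity cover of $T_R(\pi)$, and so
$$
c_k\ge\frac{0.99473}{4\,{\rm ex}(k,K_{43})}\;.
$$
By Tur\'an's theorem, ${\rm ex}(k,K_{43})\le\frac{41}{42}\cdot\frac{k^2}2$. Hence $c=\lim_kk^2c_k\ge0.99473\cdot\frac{42}{82}>0.509$. Also ${\rm ex}(48,K_{43})=\binom{48}2-6=1122$, so
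$$
48\cdot47\cdot c_{48}\ge\frac{0.99473\cdot1128}{2\cdot1122}>\frac12\;.
$$
The nondecreasing sequence $k(k-1)c_k$ thus equals $\frac12$ at $k=2$ and exceeds $\frac12$ at $k=48$. We take $k_0$ to be the first index at which it exceeds $\frac12$.
\end{proof}

\end{document}
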